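\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{On the mean field limit of the Random Batch Method:\\ sharp rates uniform in the time step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Random Batch Method, $N$ particles interact only inside random batches of size $p$, which are redrawn after each time step $\tau$. Jin and Li identified the limit of this model as $N\to\infty$ with $\tau$ fixed, and left open whether one can obtain a rate independent of $\tau$. We obtain such a rate under their assumptions, with the optimal exponents. With noise, the error is $O(N^{-1})$ in polynomially weighted total variation and $O(N^{-1/q})$ in the Wasserstein distance $W_q$. Without noise, it is $O(N^{-1/\max(q,2)})$ in $W_q$. The constants depend on neither $\tau$ nor $p$, and they are uniform in time under strong confinement. With noise and a polynomial growth condition on the external field, we also show that the limiting dynamics is within $O(\tau/p)$ of the nonlinear Fokker-Planck equation. The initial law need not have a density.
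\end{abstract}

\section{Introduction}

Large systems of interacting particles are basic models for fluids, plasmas, swarms and opinion dynamics. We study first order systems
\begin{equation}\label{eq:particles}
dX^i=b(X^i)\,dt+\frac1{N-1}\sum_{i'\ne i}K(X^i-X^{i'})\,dt+\sqrt2\sigma\,dW^i,\qquad 1\le i\le N,
\end{equation}
in $\R^d$, with independent Brownian motions $W^i$, i.i.d.\ initial data of law $\mu_0$, and $\sigma\ge0$. Their mean field limit is the nonlinear Fokker-Planck equation
\begin{equation}\label{eq:FP}
\partial_t\varrho=-\nabla\cdot\big((b+K*\varrho)\varrho\big)+\sigma^2\Delta\varrho,\qquad \varrho_0=\mu_0 .
\end{equation}

The Random Batch Method (RBM) of Jin, Li and Liu \cite{JLL20} lowers the cost of one time step from $O(N^2)$ to $O(pN)$. Fix $\tau>0$ and a divisor $p\ge2$ of $N$, and let $t_k=k\tau$. At each time $t_k$ the particles are split, uniformly and independently of everything else, into batches of size $p$. On $[t_k,t_{k+1})$ each batch $\mathcal B$ evolves by
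\begin{equation}\label{eq:RBM}
dX^i=b(X^i)\,dt+\frac1{p-1}\sum_{i'\in\mathcal B\setminus\{i\}}K(X^i-X^{i'})\,dt+\sqrt2\sigma\,dW^i,\qquad i\in\mathcal B.
\end{equation}
From now on $X^i$ denotes this process, and $\cG_N^{(n)}\mu_0$ is the law of $X^1(t_n)$.

Jin and Li \cite{JL} found the limit of RBM as $N\to\infty$ at fixed $\tau$. Start one batch \eqref{eq:RBM} from $\mu^{\otimes p}$, run it for time $\tau$, and let $\cG_\infty\mu$ be the law of one of its members. Their main result is
\begin{equation}\label{eq:JL}
W_q\big(\cG_N^{(n)}\mu_0,\cG_\infty^n\mu_0\big)\le Ce^{\alpha t_n}\epsilon_n^{1/q},\qquad \epsilon_n\le C(p,n)/N .
\end{equation}
Here $\epsilon_n$ is the probability that particle $1$ is not \emph{clean}, meaning that its $p^n$ ancestors are not all distinct. Since $\epsilon_n=1$ when $p^n>N$, this bound gives no convergence beyond $\log N/\log p$ steps. A rate independent of $\tau$ is posed as an open problem in \cite[Remark 3.1 and Section 6]{JL}. That paper also proves $W_1(\cG^n_\infty\mu_0,\varrho_{t_n})\le C\tau$ for smooth data. Wang and Lin \cite{WL} carried the fixed-step limit over to the Cucker-Smale model.

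Most other work compares RBM with \eqref{eq:particles} or \eqref{eq:FP}. Strong and weak error bounds are given in \cite{JLL20,JLL21}, and the long time behavior is treated in \cite{JLYZ}. Huang, Jin and Li \cite{HJL} bound the scaled relative entropy with respect to $\varrho^{\otimes N}$ by $C(\tau^2+1/N)$, uniformly in time. The closest result is due to Li, Wang and Jin \cite{LWJ}. On finite time intervals they bound the relative entropy of $j$ particles with respect to $\varrho^{\otimes j}$ by $C(j^2/N^2+j\tau^2)$. They assume $\sigma>0$, bounded first and second derivatives of $K$, and sub-Gaussian data of finite Fisher information. By the triangle inequality, such estimates place RBM within $O(1/N+\tau)$ of $\cG_\infty^n\mu_0$. Combined with \eqref{eq:JL}, this gives no better than $1/\log N$ uniformly in $\tau$.

We show that for $\sigma>0$ one may replace $\epsilon_n$ by $1/N$ in \eqref{eq:JL}, with a constant independent of $\tau$, $p$ and $n$, and with no additional hypothesis. For $\sigma=0$ the same holds when $q\ge2$, while for $q<2$ the uniform rate is $N^{-1/2}$. None of these exponents can be improved. For $\sigma>0$ we also sharpen the second estimate of \cite{JL} to $C\tau/(p-1)$, in a stronger norm and for rough data.

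The idea is to give up cleanness and look only at pairs of ancestors. RBM and its limit are the same system on a deterministic tree. In the limit all nodes have independent inputs, while in RBM some nodes share their inputs. Any two given nodes do so with probability at most $1/(N-1)$. The effect of sharing is measured by a mixed second derivative of the solution of the backward equation. We prove that the sum of these derivatives over all pairs is bounded independently of the size of the tree.

Several ingredients are borrowed. The tree is the ancestry of a clean particle in \cite{JL}. Reading a rate $1/N$ from second derivatives of a backward equation is the principle of weak propagation of chaos \cite{CST}, where it is applied to smooth functions of measures. We replace inputs one at a time as in Lindeberg's method \cite{Cha}. The derivative bounds use the reflection coupling of Lindvall and Rogers \cite{LR}, as do the gradient estimates of \cite{PW}. Its componentwise use and the concave modification of the distance follow Eberle \cite{Ebe}.

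Section \ref{sec:setup} fixes the assumptions and notation. The uniform mean field limit is proved in Section \ref{sec:mf}, and the limiting dynamics is compared with \eqref{eq:FP} in Section \ref{sec:FP}. Section \ref{sec:sharp} discusses optimality, and Section \ref{sec:conc} concludes. Two technical arguments are placed in the appendices.

\section{Preliminaries and notations}\label{sec:setup}

\subsection{Assumptions}

We use the hypotheses of the main theorem of \cite{JL}, except that smoothness of $b$ and $K$ is not required.

\begin{assumption}\label{ass:mom}
All moments of $\mu_0$ are finite.
\end{assumption}

\begin{assumption}\label{ass:bK}
The field $b$ is continuous, and there are $\beta\in\R$ and $L\ge 0$ such that for all $x,y$
\[
(x-y)\cdot(b(x)-b(y))\le\beta|x-y|^2,\qquad |K(x)-K(y)|\le L|x-y|.
\]
\end{assumption}

Put $\kappa=\beta+L$ and $\lambda=\beta+2L$. The \emph{strong confinement} condition of \cite{JL} is $\lambda<0$.

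The constants $C$ and $\alpha\ge0$ may change from line to line. They depend on $d,\beta,L,|b(0)|,|K(0)|$, the moments of $\mu_0$, the index $m$ or $q$ of the distance, and an upper bound $\bar\sigma\ge1$ for $\sigma$. They never depend on $N,p,\tau,n$ or on the number $j$ of observed particles. \emph{Under strong confinement, $\alpha=0$ in every statement.}

By Appendix \ref{app:smooth}, it suffices to prove our estimates when $b$ and $K$ are smooth with bounded derivatives of every positive order. We assume this in the proofs. No constant depends on these derivative bounds.

\subsection{Distances}

We write $W_q$, $1\le q<\infty$, for the Wasserstein distance and $\|\cdot\|_{L^q}$ for the $L^q(\bbP)$ norm. For an integer $m\ge0$ and a signed measure $\nu$ on $(\R^d)^j$, let
\[
\|\nu\|_m=\int\Big(1+\frac1j\sum_{i=1}^j|x_i|\Big)^m\,|\nu|(dx).
\]
Thus $\|\cdot\|_0$ is the total variation norm. For probability measures on $\R^d$ and $m\ge q$, one has \cite[Lemma 2.1]{JL}
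\begin{equation}\label{eq:WTV}
W_q^q(\mu,\nu)\le2^{q-1}\int|x|^q\,|\mu-\nu|(dx)\le 2^{q-1}\|\mu-\nu\|_m .
\end{equation}

\section{The mean field limit of RBM uniformly in $\tau$}\label{sec:mf}

\subsection{The forest and the main result}

Fix $n\ge1$, $T=n\tau$ and $1\le j\le N$. A \emph{node} is an element
\[
u=(i;u_0,\dots,u_{n-1})\in\{1,\dots,j\}\times(\mathbb Z/p\mathbb Z)^n .
\]
The \emph{roots} are the nodes $o_i=(i;0,\dots,0)$. A node is \emph{active at step $k$} if $u_0=\dots=u_{k-1}=0$. We divide the nodes active at step $k$ into batches of $p$ nodes that differ only in the entry $u_k$. For $t\in[t_k,t_{k+1})$, let $A_{uv}(t)=1/(p-1)$ if $u\ne v$ lie in the same batch, and $A_{uv}(t)=0$ otherwise. The matrix $A$ is symmetric and its row sums are at most $1$. The \emph{forest system} is
\begin{equation}\label{eq:forest}
dY^u=b(Y^u)\,dt+\sum_vA_{uv}(t)K(Y^u-Y^v)\,dt+\sqrt2\sigma\,dB^u,\qquad 0\le t\le T .
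\end{equation}
We call $(Y^u_0,B^u)$ the \emph{input} of $u$.

To relate this system to RBM, give each RBM batch at step $k$ an independent uniform cyclic order. This defines independent permutations $\pi_k$ of $\{1,\dots,N\}$ whose cycles are the batches. The \emph{label} of a node is
\[
\ell(u)=\pi_0^{u_0}\circ\pi_1^{u_1}\circ\cdots\circ\pi_{n-1}^{u_{n-1}}(i).
\]
Write $u\sim v$ if $u\ne v$ and $\ell(u)=\ell(v)$. Let $\cP$ be the set of ordered pairs of distinct nodes that are not both roots. Since $\ell(o_i)=i$, the relation $u\sim v$ implies $(u,v)\in\cP$.

\begin{lemma}\label{lem:forest}
\begin{enumerate}[(i)]
\item If the inputs are independent and $Y_0^u$ has law $\mu_0$, then $(Y_T^{o_i})_{i\le j}$ has law $(\cG_\infty^n\mu_0)^{\otimes j}$.
\item If the input of $u$ is $(X_0^{\ell(u)},W^{\ell(u)})$, then $Y^{o_i}_T=X^i_T$ for all $i\le j$.
\item For all $u\ne v$, one has $\bbP(u\sim v)\le1/(N-1)$.
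\end{enumerate}
\end{lemma}

\begin{proof}
Exactly one member of each batch remains active at the next step. By induction, with independent inputs the nodes active at step $k$ are i.i.d.\ at time $t_k$, with law $\cG_\infty^k\mu_0$. This gives (i).

The labels of a forest batch at step $k$ are $\pi_k^s(x)$, $s\in\mathbb Z/p\mathbb Z$, for some $x$. They form an RBM batch. By induction and pathwise uniqueness, $Y^u=X^{\ell(u)}$ on $[0,t_{k+1}]$ for every $u$ active at step $k$. This gives (ii).

If $u_k=v_k$ for all $k$, the labels of $u$ and $v$ are images of different points under the same permutation, so they differ. Otherwise let $k$ be the smallest index with $u_k\neq v_k$. Then $u\sim v$ if and only if $\pi_k^{u_k-v_k}(x)=y$, where $x$ and $y$ are determined by $\pi_{k+1},\dots,\pi_{n-1}$. For $s\ne0$ in $\mathbb Z/p\mathbb Z$, the point $\pi_k^s(x)$ is uniform on the complement of $x$. This gives (iii).
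\end{proof}

Let $\mathcal C$ denote the whole sequence of batches. Our main result is the following.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:mom} and \ref{ass:bK} hold. Let $\tau>0$, $T=n\tau$ and $q\in[1,\infty)$.
\begin{enumerate}[(i)]
\item If $\sigma>0$, then for every $m\ge0$ and $1\le j\le N$,
\begin{equation}\label{eq:main}
\E\,\big\|\mathscr L(X_T^1,\dots,X_T^j\mid\mathcal C)-(\cG_\infty^n\mu_0)^{\otimes j}\big\|_m\le Ce^{\alpha T}\frac{j^2}{\sigma^2N}.
\end{equation}
The same bound holds for the unconditional law. In particular,
\[
W_q\big(\cG_N^{(n)}\mu_0,\cG_\infty^n\mu_0\big)\le Ce^{\alpha T}(\sigma^2N)^{-1/q}.
\]
\item For every $\sigma\ge0$,
\[
W_1\big(\cG_N^{(n)}\mu_0,\cG_\infty^n\mu_0\big)\le \frac{Ce^{\alpha T}}{\sqrt N+\sigma N}.
\]
\item If $\sigma=0$, then
\[
W_q\big(\cG_N^{(n)}\mu_0,\cG_\infty^n\mu_0\big)\le Ce^{\alpha T}N^{-1/\max(q,2)}.
\]
\end{enumerate}
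The constants are independent of $N,p,\tau,n,j$. Under strong confinement, $\alpha=0$.
\end{theorem}

The proof needs some estimates for the forest system, which we establish first.

\subsection{Stability and moments}

Define the weights $\omega_u(t)$ by
\[
-\dot\omega_u=\kappa\omega_u+L\sum_zA_{zu}\omega_z,\qquad \omega_u(T)=\tfrac1j\mathbf 1_{\{u\text{ is a root}\}}.
\]
Then $\omega_u\ge0$ and $\sum_u\omega_u(t)\le e^{\lambda(T-t)}$.

\begin{lemma}\label{lem:basic}
Let the $B^u$ be Brownian motions for a common filtration. They need not be independent.
\begin{enumerate}[(i)]
\item Two solutions $Y,\tilde Y$ of \eqref{eq:forest} with the same Brownian motions satisfy
\[
\frac1j\sum_i|Y_T^{o_i}-\tilde Y_T^{o_i}|\le\sum_u\omega_u(t)|Y^u_t-\tilde Y^u_t| .
\]
\item If the system starts at some time in $[0,T]$ from coordinates that are zero or have law $\mu_0$, then $\max_u\|Y_t^u\|_{L^q}\le Ce^{\alpha T}$ at all later times $t\le T$.
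\item Two solutions with the same inputs and noise levels $\sigma,\sigma'$ satisfy $\max_u\|Y_T^u-\tilde Y_T^u\|_{L^2}\le Ce^{\alpha T}|\sigma-\sigma'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D^u=Y^u-\tilde Y^u$. In (i) we have $\frac d{dt}|D^u|\le\kappa|D^u|+L\sum_vA_{uv}|D^v|$, so $\sum_u\omega_u|D^u|$ is nonincreasing.

For (ii), take $q\ge2$ and $\eta>0$. It\^o's formula and Young's inequality give
\[
\frac d{dt}\E|Y^u|^q\le\big(q\kappa+(q-1)L+\eta\big)\E|Y^u|^q+L\max_v\E|Y^v|^q+C_\eta .
\]
Hence the upper right derivative of $M=\max_u\E|Y^u|^q$ is at most $(q\lambda+\eta)M+C_\eta$. If $\lambda<0$, choose $\eta<q|\lambda|$. In (iii), the same computation bounds the upper right derivative of $M=\max_u\E|D^u|^2$ by $2\lambda M+2d|\sigma-\sigma'|^2$.
\end{proof}

\subsection{Mixed derivatives of the backward function}

In this subsection $\sigma>0$ and the $B^u$ are independent. Fix $m\ge0$. If $\lambda\ge0$, let $\eta=1$. If $\lambda<0$, choose $\eta\in(0,1]$ so small that $\gamma_1<0$, where
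\[
\gamma=\begin{cases}\kappa/(1+\eta)+\eta,&\kappa<0,\\ (m+2)\kappa+\eta,&\kappa\ge0,\end{cases}
\qquad\gamma_1=\gamma+(1+\eta)^2L .
\]
This is possible because in that case $\gamma_1\to\lambda$ as $\eta\to0$. The next lemma is proved in Appendix \ref{app:1d}.

\begin{lemma}\label{lem:1d}
There are $\delta\in(0,1]$ and $c_0$, depending only on $m,\eta,\kappa,\bar\sigma$, with the following property. Put
\[
\chi(r)=(1+\delta r)^m,\qquad f(t)=(1+\eta)e^{\gamma t},\qquad h(t)=c_0(1+t^{-1/2})e^{\gamma t}.
\]
For $0<\sigma\le\bar\sigma$, let $\zeta$ be the scalar diffusion
\begin{equation}\label{eq:zeta}
d\zeta=(\kappa\zeta+4\sigma^2m\delta)\,dt+2\sqrt2\sigma\,dW,\qquad\zeta_0=r_0>0,
\end{equation}
stopped at $0$. Then
\[
\E[\zeta_t\chi(\zeta_t)]\le f(t)\,r_0\chi(r_0),\qquad
\E[\mathbf 1_{\zeta_t>0}\chi(\zeta_t)]\le\sigma^{-1}h(t)\,r_0\chi(r_0).
\]
\end{lemma}

Let $R=\delta^{-1}e^{\max(\lambda,0)T}$ and
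\[
g(x_1,\dots,x_j)=\Big(R+\frac1j\sum_i\sqrt{1+|x_i|^2}\Big)^m .
\]
For a test function $\varphi$, define
\[
V(t,y)=\E\big[\varphi(Y_T^{o_1},\dots,Y_T^{o_j})\mid Y_t=y\big],\qquad
\Gamma(t,y)=\E\big[g(Y_T^{o_1},\dots,Y_T^{o_j})\mid Y_t=y\big].
\]
Both functions are smooth in $y$ and solve the backward Kolmogorov equation of \eqref{eq:forest} on each time step. They depend only on the nodes active at time $t$.

If $m=0$, then $\Gamma=1$. If $m\ge1$, then $\Gamma^{1/m}\ge R$. By Lemma \ref{lem:basic}(i) and Minkowski's inequality, $\Gamma^{1/m}$ is Lipschitz in $y_u$ with constant $\omega_u(t)\le\delta R$. In both cases,
\begin{equation}\label{eq:Gamma1}
|\nabla_u\log\Gamma|\le m\delta,\qquad
\Gamma(t,y')\le\chi(|y_u-y_u'|)\,\Gamma(t,y)\quad\text{if $y,y'$ differ only at $u$}.
\end{equation}
Using also Lemma \ref{lem:basic}(ii), we get
\begin{equation}\label{eq:Gamma2}
\Gamma(t,y)\le Ce^{\alpha T}\Big(1+\sum_u\omega_u(t)|y_u|\Big)^m .
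\end{equation}
Suppose that $\Upsilon_u\ge0$ are random variables whose moments are each bounded by some $Ce^{\alpha T}$, uniformly in $u$. By \eqref{eq:Gamma2} and Minkowski's inequality, the same is true of $\sup\{\Gamma(t,y):|y_u|\le\Upsilon_u\text{ for all }u\}$. This is how we use \eqref{eq:Gamma2} below.

We consider two classes of test functions, each with an exponent $\iota$ and a function $\theta$.
\begin{itemize}
\item[(B)] $\varphi\in C_c^\infty$ and $|\varphi|\le g$. Here $\iota=1$ and $\theta=2h$.
\item[(L)] $j=1$, $m=0$, $|\nabla\varphi|\le1$, and all derivatives of $\varphi$ of positive order are bounded. Here $\iota=0$ and $\theta=f$.
\end{itemize}
For $s<T$, let $a_u(s)$ and $a_{uv}(s)$, $(u,v)\in\cP$, be the nonnegative solutions of the linear Volterra system
\begin{align}
a_u(s)&=\theta(T-s)\mathbf 1_{\{u\text{ is a root}\}}+L\int_s^Tf(t-s)\sum_zA_{zu}(t)a_z(t)\,dt,\label{eq:a1}\\
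a_{uv}(s)&=I_{uv}(s)+I_{vu}(s),\label{eq:a2}
\end{align}
where
\[
I_{uv}(s)=L\int_s^T\Big[f^2(t-s)\sum_{z:(z,v)\in\cP}A_{zu}(t)a_{zv}(t)+2(fh)(t-s)\sum_{z:(z,v)\notin\cP}A_{zu}(t)a_z(t)\Big]dt .
\]
These functions are deterministic. They depend on the class, but not on $\varphi$ or on $\sigma\in(0,\bar\sigma]$. The following proposition is the key estimate.

\begin{proposition}\label{pro:key}
For $\varphi$ in class (B) or (L), all $t<T$, all nodes $u$ and all $(u,v)\in\cP$,
\begin{equation}\label{eq:der}
|\nabla_uV|\le\sigma^{-\iota}a_u(t)\,\Gamma,\qquad|\nabla_u\nabla_vV|\le\sigma^{-\iota-1}a_{uv}(t)\,\Gamma ,
\end{equation}
where matrices carry the operator norm. Moreover, there is a constant $\gamma_*$, negative if $\lambda<0$, such that
\begin{equation}\label{eq:sums}
\begin{split}
S_1(t)&:=\sum_ua_u(t)\le Cj\big(1+(T-t)^{-1/2}\big)e^{\gamma_*(T-t)},\\
S_2(t)&:=\sum_{(u,v)\in\cP}a_{uv}(t)\le Cj^2e^{\gamma_*(T-t)} .
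\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $w_u(t)=\sup_y|\nabla_uV|/\Gamma$ and $w_{uv}(t)=\sup_y|\nabla_u\nabla_vV|/\Gamma$. These are bounded on $[0,T]$, because the coefficients and $\varphi$ have bounded derivatives and $\Gamma\ge1$.

\medskip\noindent{\bf Step 1--Reflected copies.}
Start $Y$ from $y$ at time $s$. For a node $u$, let $\hat Y^u$ start at distance $r_0$ from $y_u$ and solve
\[
d\hat Y^u=b(\hat Y^u)\,dt+\sum_zA_{uz}K(\hat Y^u-Y^z)\,dt+\sqrt2\sigma(I-2e_ue_u^{\top})\,dB^u,\qquad e_u=\frac{Y^u-\hat Y^u}{|Y^u-\hat Y^u|},
\]
until it meets $Y^u$. Afterwards set $\hat Y^u=Y^u$, and let $e_u$ be a fixed unit vector. The copy $\hat Y^u$ feels the other particles but does not act on them. Until the meeting time, $r_u=|Y^u-\hat Y^u|$ satisfies
\[
dr_u\le\kappa r_u\,dt+2\sqrt2\sigma\,e_u\cdot dB^u .
\]
Construct $\hat Y^v$ in the same way for a second node $v$.

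The process $\Gamma(t,Y_t)/\Gamma(s,y)$ is a positive martingale. Let $\tilde\bbP$ be the probability measure with this density process. By Girsanov's theorem, the processes $\tilde B^z=B^z-\sqrt2\sigma\int\nabla_z\log\Gamma\,dt$ are independent Brownian motions under $\tilde\bbP$. By L\'evy's characterization, so are $\int e_u\cdot d\tilde B^u$ and $\int e_v\cdot d\tilde B^v$. In view of \eqref{eq:Gamma1}, $r_u$ and $r_v$ are bounded above by the two solutions of \eqref{eq:zeta} driven by these scalar Brownian motions, and these solutions are independent under $\tilde\bbP$.

Set $\Gamma^*=\Gamma(t,Y_t)\chi(r_u)\chi(r_v)$. Lemma \ref{lem:1d} now gives
\begin{equation}\label{eq:two}
\begin{split}
\E[\Gamma^*r_ur_v]&\le f^2(t-s)\,r_0^2\chi(r_0)^2\,\Gamma(s,y),\\
\E[\Gamma^*r_u\mathbf 1_{r_v>0}]&\le\sigma^{-1}(fh)(t-s)\,r_0^2\chi(r_0)^2\,\Gamma(s,y).
\end{split}
\end{equation}
The corresponding bounds for a single copy have the factors $f(t-s)$ and $\sigma^{-1}h(t-s)$, multiplied by $r_0\chi(r_0)\Gamma(s,y)$.

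\medskip\noindent{\bf Step 2--First derivatives.}
Let $Y^{[u]}$, $Y^{[v]}$ and $Y^{[uv]}$ be obtained from $Y$ by replacing the indicated coordinates with their copies. Each is driven by a family of independent Brownian motions. Its drift differs from that of \eqref{eq:forest} only in that the force is exerted by the original particles and not by the copies. Put
\[
H_z^u(x)=A_{zu}\big[K(x_z-Y^u)-K(x_z-\hat Y^u)\big]\cdot\nabla_zV(t,x).
\]
By It\^o's formula, $V(t,Y)$ is a martingale, $V(t,Y^{[u]})$ has drift $\sum_zH^u_z(Y^{[u]})$, and $V(t,Y^{[uv]})$ has drift $\sum_z(H_z^u+H_z^v)(Y^{[uv]})$.

By \eqref{eq:Gamma1}, $|H_z^u(Y^{[u]})|\le LA_{zu}w_z\,r_u\chi(r_u)\Gamma(t,Y)$. At time $T$, the difference $V(T,Y^{[u]})-V(T,Y)$ vanishes unless $u$ is a root. For a root, its absolute value is at most $2\cdot\mathbf 1_{r_u>0}\chi(r_u)\Gamma(T,Y)$ in class (B), and at most $r_u$ in class (L). Take expectations, apply Step 1, divide by $r_0\Gamma(s,y)$, and let $r_0\to0$. The initial direction of the copy is arbitrary, so $\sigma^\iota w_u$ satisfies \eqref{eq:a1} with $\le$ in place of equality. Gr\"onwall's inequality gives $\sigma^\iota w_u\le a_u$.

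\medskip\noindent{\bf Step 3--Mixed derivatives.}
For $(u,v)\in\cP$, consider
\[
\Theta_t=V(t,Y^{[uv]})-V(t,Y^{[u]})-V(t,Y^{[v]})+V(t,Y).
\]
We have $\Theta_T=0$, because one of $u,v$ is not a root. The drift of $\Theta$ is
\[
\sum_z\big[H_z^u(Y^{[uv]})-H_z^u(Y^{[u]})\big]+\sum_z\big[H_z^v(Y^{[uv]})-H_z^v(Y^{[v]})\big].
\]
By \eqref{eq:Gamma1}, $\Gamma\le\Gamma^*$ on the rectangle spanned by the four configurations.

Consider a term of the first sum. If $(z,v)\in\cP$, then $z\ne v$, so the factor containing $K$ is the same at $Y^{[uv]}$ and at $Y^{[u]}$. The term is then bounded by
\[
LA_{zu}\,w_{zv}\,r_ur_v\,\Gamma^* .
\]
If $(z,v)\notin\cP$, we use only that the term vanishes when $r_v=0$. It is then bounded by
\[
2LA_{zu}\,w_z\,r_u\mathbf 1_{r_v>0}\,\Gamma^* .
\]
This second bound avoids both $\nabla^2K$ and the diagonal derivatives $\nabla_v^2V$. The second sum is treated in the same way.

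Take expectations, apply \eqref{eq:two}, divide by $r_0^2\Gamma(s,y)$, and let $r_0\to0$. Together with Step 2, this shows that $\sigma^{\iota+1}w_{uv}$ satisfies \eqref{eq:a2} with $\le$ in place of equality. Gr\"onwall's inequality completes the proof of \eqref{eq:der}.

\medskip\noindent{\bf Step 4--Summation.}
We have $\sum_uA_{zu}\le1$, and for each $z$ there are at most $j$ nodes $v$ with $(z,v)\notin\cP$. Hence
\begin{align*}
S_1(s)&\le j\theta(T-s)+L\int_s^Tf(t-s)S_1(t)\,dt,\\
S_2(s)&\le2L\int_s^Tf^2(t-s)S_2(t)\,dt+4Lj\int_s^T(fh)(t-s)S_1(t)\,dt .
\end{align*}
Gr\"onwall's inequality gives $S_1(s)\le Cj(1+(T-s)^{-1/2})e^{\gamma_1(T-s)}$. The last term in the bound for $S_2$ is therefore at most $Cj^2(1+T-s)e^{\max(\gamma_1,2\gamma_1)(T-s)}$. The first term produces growth at the rate $2\gamma+2(1+\eta)^2L=2\gamma_1$. Thus \eqref{eq:sums} holds for any $\gamma_*>\max(\gamma_1,2\gamma_1)$.
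\end{proof}

\subsection{Proof of the main result}

Until we average over them, the permutations $\pi_k$, and hence the labels, are held fixed.

We first describe how to pass from independent to shared initial data. Let $\xi=(\xi_u)$ be i.i.d.\ with law $\mu_0$. Among the nodes with a given label, choose a representative for which $\omega_u(0)$ is largest. Write $u^*$ for the representative with label $\ell(u)$. List the nodes that are not representatives as $v_1,\dots,v_{l_*}$. Set $\xi^0=\xi$, and obtain $\xi^l$ from $\xi^{l-1}$ by overwriting the coordinate $v_l$ with $\xi_{v_l^*}$. Then $\xi^{l_*}$ has the law of $(X_0^{\ell(u)})_u$. Let $\mathcal H_l$ be generated by the variables $\xi_v$ with $v\notin\{v_l,v_l^*\}$.

\begin{lemma}\label{lem:swap}
Let $F$ be a $C^2$ function with bounded first and second derivatives, and let $u=v_l$. Then
\[
\big|\E[F(\xi^l)-F(\xi^{l-1})\mid\mathcal H_l]\big|\le\frac12\sum_{v\sim u}\E\Big[|\xi_u-\xi_{u^*}|^2\sup_{Q_l}|\nabla_u\nabla_vF|\;\Big|\;\mathcal H_l\Big].
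\]
Here $Q_l$ consists of the configurations obtained from $\xi^{l-1}$ by letting the coordinates that carry $\xi_u$ or $\xi_{u^*}$ vary in the segment between these two points.
\end{lemma}

\begin{proof}
Let $\Phi(x,x')$ be the value of $F$ when, in $\xi^{l-1}$, the variable $\xi_{u^*}$ is replaced by $x$ and $\xi_u$ by $x'$. The variable $x'$ occupies only the coordinate $u$, and $x$ occupies only coordinates $v\sim u$. Since $\xi_u$ and $\xi_{u^*}$ are exchangeable given $\mathcal H_l$, the conditional expectation equals
\[
\tfrac12\E\big[\Phi(\xi_{u^*},\xi_{u^*})-\Phi(\xi_{u^*},\xi_u)-\Phi(\xi_u,\xi_{u^*})+\Phi(\xi_u,\xi_u)\mid\mathcal H_l\big].
\]
The mixed difference is an integral of $\nabla_x\nabla_{x'}\Phi$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Let $\sigma>0$, and let $\varphi$ be in class (B) or (L). Run the forest with the shared inputs of Lemma \ref{lem:forest}(ii). The Brownian motions of $u$ and $v$ coincide if $u\sim v$, and are independent if their labels differ. Therefore It\^o's formula gives
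\[
\E\varphi(X_T^1,\dots,X_T^j)=\E V(0,\xi^{l_*})+\sigma^2\sum_{u\sim v}\int_0^T\E\operatorname{tr}\nabla_u\nabla_vV(t,Y_t)\,dt .
\]
By Lemma \ref{lem:forest}(i), $\E V(0,\xi^0)=\int\varphi\,d(\cG_\infty^n\mu_0)^{\otimes j}$. Apply Lemma \ref{lem:swap} with $F=V(0,\cdot)$ and sum over $l$. Bound all mixed derivatives by \eqref{eq:der}, and bound the weight $\Gamma$ by \eqref{eq:Gamma2} and Lemma \ref{lem:basic}(ii). We obtain
\[
\Big|\E\varphi(X_T^1,\dots,X_T^j)-\int\varphi\,d(\cG_\infty^n\mu_0)^{\otimes j}\Big|
\le\frac{Ce^{\alpha T}}{\sigma^{\iota+1}}\sum_{u\sim v}\Big(a_{uv}(0)+\sigma^2\int_0^Ta_{uv}(t)\,dt\Big).
\]
The right side does not depend on $\varphi$. Take the supremum over $\varphi$, and then average over the labels. By Lemma \ref{lem:forest}(iii) and \eqref{eq:sums}, the average of the right side is at most $Ce^{\alpha T}\sigma^{-\iota-1}j^2/N$.

For class (B), the supremum dominates the norm in \eqref{eq:main}. The other claims in (i) follow from convexity of the norm and from \eqref{eq:WTV}.

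For class (L), Kantorovich duality gives $W_1\le Ce^{\alpha T}/(\sigma N)$. This proves (ii) when $\sigma\ge N^{-1/2}$. If $0\le\sigma<N^{-1/2}$, raise the noise level to $N^{-1/2}$ in both systems. By Lemma \ref{lem:basic}(iii), this moves each law by at most $Ce^{\alpha T}N^{-1/2}$, and (ii) follows.
\end{proof}

Without noise the flow has no smoothing effect, so we approximate it by the mean of a slightly noisy flow.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Since $W_q\le W_2$ for $q\le2$, we may assume $q\ge2$. Take $j=1$ and write $\omega_u=\omega_u(0)$. For $0\le\varepsilon\le1$, let $F_\varepsilon(y)$ be the mean of $Y^{o_1}_T$ when the forest starts from $y$ and has independent noises of level $\varepsilon$. Lemma \ref{lem:basic} and Proposition \ref{pro:key}, applied in class (L) to linear test functions, give for $\varepsilon>0$
\[
|F_\varepsilon-F_0|\le Ce^{\alpha T}\varepsilon,\qquad|\nabla_uF_\varepsilon|\le\omega_u,\qquad|\nabla_u\nabla_vF_\varepsilon|\le a_{uv}(0)/\varepsilon\quad(u\ne v).
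\]
Put
\[
Z_u=\sum_{v\sim u}\big(a_{uv}(0)+\omega_u\omega_v\big),\qquad Z=\sum_uZ_u .
\]
By \eqref{eq:sums} and Lemma \ref{lem:forest}(iii), there is a number $\bar Z=Ce^{\alpha T}\ge1$ such that $Z\le\bar Z$ for all labels, and the average of $Z$ over the labels is at most $\bar Z/N$.

With the labels fixed, define
\[
D_l=F_\varepsilon(\xi^l)-F_\varepsilon(\xi^0),\qquad\Delta_l=D_l-D_{l-1},\qquad M=\max_l\|D_l\|_{L^q}.
\]
Fix $l$ and let $u=v_l$. Let $D'$ be $D_{l-1}$ recomputed after replacing $\xi_u$ and $\xi_{u^*}$ by fresh independent copies. It has the same law as $D_{l-1}$. Because $\omega_u\le\omega_{u^*}$, we have
\[
\|\Delta_l\|_{L^q}\le C\omega_u,\qquad\|D_{l-1}-D'\|_{L^q}\le C\sum_{v\sim u}\omega_v,\qquad
\omega_u^2\le\omega_u\sum_{v\sim u}\omega_v\le Z_u .
\]
Lemma \ref{lem:swap} also gives $|\E[\Delta_l\mid\mathcal H_l]|\le CZ_u/\varepsilon$.

The function $\Psi(x)=|x|^q$ satisfies $|\nabla\Psi(x)-\nabla\Psi(x')|\le C(|x|+|x'|)^{q-2}|x-x'|$. Taylor's formula and H\"older's inequality therefore yield
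\begin{align*}
\E\Psi(D_l)-\E\Psi(D_{l-1})
&\le\E[\nabla\Psi(D')\cdot\Delta_l]+CM^{q-2}\|\Delta_l\|_{L^q}\big(\|D_{l-1}-D'\|_{L^q}+\|\Delta_l\|_{L^q}\big)\\
&\le CM^{q-1}Z_u/\varepsilon+CM^{q-2}Z_u .
\end{align*}
In the last step we used that $D'$ is a function of $\mathcal H_l$ and the fresh copies. Summing over $l$ gives $M^q\le CM^{q-1}Z/\varepsilon+CM^{q-2}Z$. Hence $M\le C(Z/\varepsilon+\sqrt Z)$.

By Lemma \ref{lem:forest}, $F_0(\xi^{l_*})$ has law $\mathscr L(X_T^1\mid\mathcal C)$ and $F_0(\xi^0)$ has law $\cG_\infty^n\mu_0$. Thus
\[
W_q\big(\mathscr L(X^1_T\mid\mathcal C),\cG_\infty^n\mu_0\big)\le Ce^{\alpha T}\varepsilon+C\big(Z/\varepsilon+\sqrt Z\big).
\]
Choose $\varepsilon=(Z/\bar Z)^{1/2}$, or let $\varepsilon\to0$ if $Z=0$. The right side is then at most $Ce^{\alpha T}\sqrt Z$. Finally, average over the labels. Since $W_q^q$ is convex in each argument,
\[
W_q^q\big(\cG_N^{(n)}\mu_0,\cG_\infty^n\mu_0\big)\le Ce^{\alpha T}\,\E Z^{q/2}\le Ce^{\alpha T}\bar Z^{q/2}/N .\qedhere
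\]
\end{proof}

\section{The limiting dynamics and the nonlinear Fokker-Planck equation}\label{sec:FP}

The same derivative bounds control the limit $\tau\to0$. Here we need a growth condition, which is weaker than the one in \cite[Assumption 4.2]{JL}.

\begin{assumption}\label{ass:poly}
There are $C_b,m_b\ge0$ such that $|b(x)-b(y)|\le C_b(1+|x|+|y|)^{m_b}|x-y|$ for all $x,y$.
\end{assumption}

In this section the constants may also depend on $C_b$, $m_b$ and $\sigma>0$. We understand the solution $\varrho_t$ of \eqref{eq:FP} as the law of the McKean-Vlasov process
\[
d\bar X=(b+K*\varrho_t)(\bar X)\,dt+\sqrt2\sigma\,dW,\qquad\mathscr L(\bar X_0)=\mu_0 .
\]
This process is well defined by Picard iteration in $W_1$. The computation in Lemma \ref{lem:basic}(ii) gives $\|\bar X_t\|_{L^q}\le Ce^{\alpha T}$ for $t\le T$.

\begin{theorem}\label{thm:FP}
Let Assumptions \ref{ass:mom}, \ref{ass:bK} and \ref{ass:poly} hold. Let $\sigma>0$, $\tau\le1$ and $T=n\tau$. Then, for every $m\ge0$,
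\[
\|\cG_\infty^n\mu_0-\varrho_T\|_m\le Ce^{\alpha T}\frac{\tau}{p-1},\qquad
\|\cG_N^{(n)}\mu_0-\varrho_T\|_m\le Ce^{\alpha T}\Big(\frac1N+\frac\tau{p-1}\Big).
\]
The same bounds hold in $W_1$. Under strong confinement, $\alpha=0$.
\end{theorem}

We need an integration by parts formula of the type introduced by Driver \cite{Dri}.

\begin{lemma}\label{lem:ibp}
For $0<t\le T$ there is a random vector $\Xi_t$, determined by $(\bar X_0,W)$, such that $\|\Xi_t\|_{L^2}\le Ce^{\alpha T}(1+t^{-1/2})$ and
\[
\E\operatorname{div}U(\bar X_t)=\E[U(\bar X_t)\cdot\Xi_t]
\]
for every $C^1$ vector field $U$ such that $U$ and $\nabla U$ have polynomial growth.
\end{lemma}

\begin{proof}
Let $s_0=\max(t-1,0)$ and $\bar b_s=b+K*\varrho_s$. For a unit vector $e$, set
\[
k_s=\frac{e-(s-s_0)\nabla\bar b_s(\bar X_s)e}{\sqrt2\sigma(t-s_0)}\,\mathbf 1_{[s_0,t]}(s).
\]
With $\bar b$ held fixed, the derivative of $\bar X$ in the direction $\int k\,ds$ of $W$ solves $\dot J=\nabla\bar b_s(\bar X_s)J+\sqrt2\sigma k_s$, with $J_{s_0}=0$. The solution is $J_s=\frac{s-s_0}{t-s_0}e$, so $J_t=e$. The duality formula of Malliavin calculus for adapted directions \cite[Section 1.3]{Nua} gives
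\[
\E\,\partial_e\phi(\bar X_t)=\E\Big[\phi(\bar X_t)\int k\cdot dW\Big]
\]
for every scalar function $\phi$ with the same regularity as $U$. This defines $e\cdot\Xi_t$. The norm bound follows from It\^o's isometry, Assumption \ref{ass:poly} and the moment bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
By Theorem \ref{thm:main} and \eqref{eq:WTV}, it suffices to prove the first inequality. Take $j=1$ and $\varphi$ in class (B). Place an independent McKean-Vlasov process $\bar Y^u$ at each node. Put
\[
G_t(x,x')=K*\varrho_t(x)-K(x-x').
\]
Then $|G_t(x,x')|\le L(|x'|+\E|\bar X_t|)$, $|\operatorname{div}_xG_t|\le2dL$, and $\E G_t(x,\bar X_t)=0$.

For an active node $u$ we have $\sum_vA_{uv}=1$, and for an inactive one we have $\nabla_uV=0$. It\^o's formula therefore gives
\begin{equation}\label{eq:J}
\int\varphi\,d(\varrho_T-\cG_\infty^n\mu_0)=\int_0^T\sum_{u,v}A_{uv}J_{uv}\,dt,\qquad
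J_{uv}=\E\big[\nabla_uV(t,\bar Y_t)\cdot G_t(\bar Y_t^u,\bar Y_t^v)\big].
\end{equation}

\medskip\noindent{\bf Step 1--Three bounds on $J_{uv}$.}
Let $u\ne v$. By independence and the centering of $G_t$, we may replace $V$ in $J_{uv}$ by $\tilde V(t,y)=V(t,y)-V(t,y)|_{y_v=0}$. We claim that
\begin{equation}\label{eq:three}
|J_{uv}|\le Ce^{\alpha T}\min\big\{a_u(t),\ a_{uv}(t),\ (1+t^{-1/2})a_v(t)\big\}.
\end{equation}
The first two bounds follow by applying \eqref{eq:der} and \eqref{eq:Gamma2} to $\nabla_uV$ and to $\nabla_u\tilde V$, respectively. For the third, apply Lemma \ref{lem:ibp} to $\bar Y^u$, conditionally on the other nodes. This gives
\[
J_{uv}=\E\big[\tilde V\,(G_t\cdot\Xi^u_t-\operatorname{div}_xG_t)\big].
\]
Now bound $\tilde V$ by means of $|\nabla_vV|\le Ca_v\Gamma$, and use H\"older's inequality.

\medskip\noindent{\bf Step 2--Nodes that leave.}
Let $t\in[t_k,t_{k+1})$, and let $\mathcal D$ be the set of active nodes with $u_k\ne0$. These nodes are not roots, and they do not interact after time $t_{k+1}$. For them, the integrals in \eqref{eq:a1} and \eqref{eq:a2} stop at $t_{k+1}$. Write $\Lambda(t)=(1+(T-t)^{-1/2})e^{\gamma_*(T-t)}$. From \eqref{eq:sums} and $\tau\le1$, we obtain
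\[
\sum_{u\in\mathcal D}a_u(t)\le C\int_t^{t_{k+1}}S_1(s)\,ds\le C\tau\Lambda(t).
\]
Since $j=1$, the condition $(z,v)\notin\cP$ means $z=v$. Hence
\[
\sum_{u\ne v\in\mathcal D}a_{uv}(t)\le C\int_t^{t_{k+1}}\Big[S_2(s)+(s-t)^{-1/2}\sum_{v\in\mathcal D}a_v(s)\Big]ds\le C\tau\Lambda(t).
\]
Here we used $\int_t^T(s-t)^{-1/2}(T-s)^{-1/2}ds=\pi$.

\medskip\noindent{\bf Step 3--Summation.}
Each batch has exactly one member outside $\mathcal D$. For $u\ne v$ in the same batch, use the first bound in \eqref{eq:three} if $v\notin\mathcal D$, the second if $u,v\in\mathcal D$, and the third if $u\notin\mathcal D$. In each of the first and third cases, a node of $\mathcal D$ occurs in only one pair. Step 2 gives
\[
\sum_{u,v}A_{uv}|J_{uv}|\le Ce^{\alpha T}\frac\tau{p-1}(1+t^{-1/2})\Lambda(t).
\]
Finally, $\int_0^T(1+t^{-1/2})\Lambda(t)\,dt\le Ce^{\alpha T}$. Insert this in \eqref{eq:J} and take the supremum over $\varphi$.
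\end{proof}

When $p=N$, RBM is the original system \eqref{eq:particles}. Theorem \ref{thm:FP} then gives the rate $1/N$ in total variation for its one-particle law. For unbounded Lipschitz kernels, the entropy method gives this rate, in a stronger sense, when a transport inequality is available \cite{Lac,AL}. Here polynomial moments are enough.

\section{Discussion of optimality}\label{sec:sharp}

All our examples use the strongly confining model
\[
d=1,\qquad b(x)=-3x,\qquad K(x)=-x .
\]
For $p=2$, one step multiplies the positions of a batch by the matrix $\left(\begin{smallmatrix}\sa&\sbb\\ \sbb&\sa\end{smallmatrix}\right)$ and adds a centered Gaussian vector. Here $\sa=e^{-4\tau}\cosh\tau$ and $\sbb=e^{-4\tau}\sinh\tau$. Below, $\xi_i$ are i.i.d.\ with law $\mu_0$, and $c>0$ is independent of $N$.

\subsection{The exponents of $N$ at a fixed time step}

Take $p=n=2$ and $\tau=1/4$. Particle $1$ meets the same partner twice with probability $1/(N-1)$, and otherwise it is clean. Hence
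\begin{equation}\label{eq:mix}
\cG_N^{(2)}\mu_0=\mu+\frac{\nu-\mu}{N-1},
\end{equation}
where $\mu=\cG_\infty^2\mu_0$ and $\nu$ are the laws of
\[
\sa^2\xi_1+\sa\sbb(\xi_2+\xi_3)+\sbb^2\xi_4+\sigma\mathcal N\qquad\text{and}\qquad(\sa^2+\sbb^2)\xi_1+2\sa\sbb\,\xi_2+\sigma\mathcal N' .
\]
The variables $\mathcal N,\mathcal N'$ are centered Gaussians independent of the $\xi_i$.

Let $\mu_0=\frac12(\delta_{-1}+\delta_1)$. Then $\nu$ has a larger variance than $\mu$, because batchmates are positively correlated after one step. By \eqref{eq:mix}, the total variation and $W_1$ errors are positive multiples of $1/(N-1)$. If $\sigma=0$, both laws are supported on a fixed finite set, so $W_q\ge cN^{-1/q}$. Thus Theorem \ref{thm:main}(iii) is optimal for $q\ge2$.

One might hope that noise gives the rate $1/N$ in every $W_q$. Under Assumption \ref{ass:mom} it does not.

\begin{proposition}
Let $\sigma>0$. There is a law $\mu_0$ with all moments finite such that, for infinitely many $N$ and all $q\ge1$,
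\[
W_q^q\big(\cG_N^{(2)}\mu_0,\cG^2_\infty\mu_0\big)\ge\frac{e^{-\sqrt{\log N}}}{4N}.
\]
In particular, the exponent $1/q$ in Theorem \ref{thm:main}(i) cannot be increased.
\end{proposition}

\begin{proof}
For $k\ge1$, let $\mu_0$ put mass $\mathsf m_k=e^{-\sqrt{R_k}}$ at $R_k=2^{k^2}$, and put the remaining mass at $0$. Set
\[
x_k=(\sa^2+\sbb^2/3)R_k,\qquad x_k'=(\sa^2+2\sbb^2/3)R_k .
\]
Since $\sbb<\sa/4$, no sum of a subfamily of $(\sa^2,\sa\sbb,\sa\sbb,\sbb^2)$ lies in $(\sa^2,\sa^2+\sbb^2)$. Any such sum larger than $\sa^2$ has at least two terms.

Let $k$ be large. Values of $\xi_i$ below $R_k$ contribute $o(R_k)$. A value above $R_k$ contributes much more than $R_k$, and occurs with probability at most $C\mathsf m_k^2$. It follows that
\[
\mu([x_k,x_k'])\le Ce^{-cR_k^2},\qquad\mu([x_k',\infty))\le C\mathsf m_k^2 .
\]
The event $\{\xi_1=R_k,\ \mathcal N'\ge0\}$ shows that $\nu([x_k',\infty))\ge\mathsf m_k/2$. For $N=2\lceil e^{R_k}\rceil$, \eqref{eq:mix} therefore gives
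\[
\cG_N^{(2)}\mu_0\big([x_k',\infty)\big)-\mu\big([x_k,\infty)\big)\ge\frac{\mathsf m_k/2-C\mathsf m_k^2}{N-1}-Ce^{-cR_k^2}\ge\frac{\mathsf m_k}{4N}.
\]
Every coupling moves at least this much mass a distance at least $x_k'-x_k\ge1$. Finally, $\mathsf m_k\ge e^{-\sqrt{\log N}}$.
\end{proof}

\subsection{Small time steps without noise}

Let $\sigma=0$, $p=2$, $\tau=1/n$ and $\mu_0=\frac12(\delta_{-1}+\delta_1)$. Keep $N$ fixed and let $n\to\infty$. A variable with law $\cG_\infty^n\mu_0$ is the sum of $\sa^n\xi_1$ and a centered term of variance $(\sa^2+\sbb^2)^n-\sa^{2n}\to0$. So this law converges in $W_2$ to $\frac12(\delta_{-e^{-4}}+\delta_{e^{-4}})$.

For RBM, the initial vector is multiplied by $n$ i.i.d.\ matrices $I+\tau(\Pi_k-4I)+O(\tau^2)$, where $\Pi_k$ is the permutation matrix of $\pi_k$. The first and second moments of their product converge to those of the constant matrix $\exp(\E\Pi_0-4I)$. Hence, in $L^2$,
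\[
X^1_1\longrightarrow e^{-4}\Big[e^{-\frac1{N-1}}\xi_1+\big(e-e^{-\frac1{N-1}}\big)\frac1N\sum_i\xi_i\Big].
\]
Test against the $1$-Lipschitz function $x\mapsto\big||x|-e^{-4}\big|$. The central limit theorem gives, for all large $N$,
\[
\liminf_{n\to\infty}W_1\big(\cG_N^{(n)}\mu_0,\cG_\infty^n\mu_0\big)\ge cN^{-1/2}.
\]
Thus Theorem \ref{thm:main}(iii) is also optimal for $q<2$. In this range the exponent in \eqref{eq:JL} cannot hold uniformly in $\tau$.

\subsection{The dependence on $j$, $\tau$ and $p$}

The factor $j^2/N$ in \eqref{eq:main} is optimal for $2\le j\le\sqrt N$. Take $n=1$, $p=2$, $\tau=1/4$ and $\sigma>0$. By the second moment method, two of the first $j$ particles share a batch with probability at least $cj^2/N$. On this event their conditional joint law is at a fixed positive distance from the product law.

The factor $\tau/(p-1)$ in Theorem \ref{thm:FP} is optimal as well. Let $\mu_0$ be the centered Gaussian law of variance $\sigma^2/4$, which is stationary for \eqref{eq:FP}, and let $\tau=1/n$. In the limiting dynamics, the variance $\mathsf v$ of a particle and the covariance $\mathsf c$ of two batchmates satisfy
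\[
\mathsf v'=-8\mathsf v+2\mathsf c+2\sigma^2,\qquad
\mathsf c'=-8\mathsf c+\frac{2}{p-1}\big(\mathsf v+(p-2)\mathsf c\big),\qquad\mathsf c(t_k^+)=0 .
\]
Hence $\mathsf v\ge\sigma^2/4$, and $\mathsf c(t)\ge e^{-8}\sigma^2(t-t_k)/(2(p-1))$ on $[t_k,t_{k+1})$. This gives $\mathsf v(1)-\sigma^2/4\ge e^{-16}\sigma^2\tau/(2(p-1))$. Both laws are centered Gaussians, so their $W_1$ and total variation distances are at least a constant times $\tau/(p-1)$.

\section{Conclusions}\label{sec:conc}

We have proved that RBM converges to the limiting dynamics of Jin and Li uniformly in the time step and the batch size, and have determined the optimal exponent of $N$ in every $W_q$, with and without noise. The correlations between particles that are not clean enter only through pairs of ancestors, and their total effect is summable.

Two related questions are not settled here. First, for the law of $j$ particles averaged over the batches, we do not claim that the factor $j^2$ is optimal. For sub-Gaussian data, the entropy bound of \cite{LWJ} with respect to $\varrho^{\otimes j}$ has a better dependence on $j$. Second, for $q>1$, Theorem \ref{thm:FP} gives only $(\tau/p)^{1/q}$ in $W_q$, which we do not expect to be sharp.

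\appendix

\section{Reduction to smooth coefficients}\label{app:smooth}

The field $b^0(x)=b(x)-\beta x$ is continuous and dissipative, that is, $(x-y)\cdot(b^0(x)-b^0(y))\le0$. We use the standard properties of its resolvent $J_\varepsilon=(I-\varepsilon b^0)^{-1}$ \cite[Chapter II]{Bre}. The map $J_\varepsilon$ is defined on all of $\R^d$ and is $1$-Lipschitz, and $|J_\varepsilon x-x|\le\varepsilon|b^0(x)|$. The field $b^0\circ J_\varepsilon=(J_\varepsilon-I)/\varepsilon$ is dissipative and $2/\varepsilon$-Lipschitz.

Mollify $b^0\circ J_\varepsilon$ at scale $\varepsilon^2$ and add $\beta x$ to obtain $b_\varepsilon$. Mollify $K$ at scale $\varepsilon$ to obtain $K_\varepsilon$. These fields have bounded derivatives of every positive order and satisfy Assumption \ref{ass:bK} with the same $\beta$ and $L$. They converge to $b$ locally uniformly and to $K$ uniformly. Since $|J_\varepsilon x|\le|x|+\varepsilon|b(0)|$, Assumption \ref{ass:poly}, when it holds, is preserved uniformly in $\varepsilon\le1$.

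Fix $N$, $n$ and the batches, and use the same inputs for the original and the smoothed systems. As in Lemma \ref{lem:basic}(i), the distance between their solutions is controlled by the time integral of the coefficient errors along the original trajectory. It therefore tends to zero almost surely. For the McKean-Vlasov process the same argument applies in $L^1$, by Assumption \ref{ass:poly} and dominated convergence. Thus all the laws in our theorems converge weakly. The distances $W_q(\mu,\nu)$ and $\|\mu-\nu\|_m$ are jointly lower semicontinuous under weak convergence, so the estimates pass to the limit.

\section{Proof of Lemma \ref{lem:1d}}\label{app:1d}

Choose $\delta\in(0,1]$ with $6m\delta\le\eta/e$ and $4\bar\sigma^2(6m\delta+2m^2\delta^2)\le\eta$. Let
\[
\psi(r)=r+\eta(1-e^{-r}),\qquad\phi=\psi\chi .
\]
Then $r\le\psi\le(1+\eta)r$ and $1\le\psi'\le2$. Also $\chi'\le m\delta\chi$, $\chi''\le m^2\delta^2\chi$ and $r\chi'\le m\chi$. It follows that
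\[
\frac{\phi}{1+\eta}\le r\phi'\le(m+2)\phi
\]
and
\[
\phi''+m\delta\phi'\le\chi\big(-\eta e^{-r}+6m\delta+2m^2\delta^2\psi\big)\le(6m\delta+2m^2\delta^2)\phi .
\]
For the last inequality, use $6m\delta\le\eta e^{-r}$ when $r\le1$, and $\psi\ge1$ when $r\ge1$. Consequently
\[
4\sigma^2\phi''+(\kappa r+4\sigma^2m\delta)\phi'\le\gamma\phi\qquad\text{on }(0,\infty).
\]
Since $\phi(0)=0$, we obtain $\E\phi(\zeta_t)\le e^{\gamma t}\phi(r_0)$. This implies the first bound.

Next let $t\le1$. Use the clock $\vartheta(t)=8\sigma^2\int_0^te^{-2\kappa s}ds\ge8e^{-2|\kappa|}\sigma^2t$. Until it reaches $0$, the process $e^{-\kappa t}\zeta_t$ is, in this clock, a standard Brownian motion with drift at most $c_1=m\delta e^{|\kappa|}/2$. Let $\Phi$ be the standard normal distribution function. The formula for the minimum of a Brownian motion with constant drift gives
\[
\bbP(\zeta_t>0)\le\Phi\Big(\frac{c_1\vartheta+r_0}{\sqrt\vartheta}\Big)-e^{-2c_1r_0}\Phi\Big(\frac{c_1\vartheta-r_0}{\sqrt\vartheta}\Big)
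\le r_0\big(\vartheta^{-1/2}+2c_1\big)\le\frac{Cr_0}{\sigma\sqrt t}.
\]
For $t>1$, the Markov property at time $t-1$ and the first bound give
\[
\bbP(\zeta_t>0)\le C\sigma^{-1}\E\zeta_{t-1}\le C\sigma^{-1}e^{\gamma t}r_0\chi(r_0).
\]
Finally, $\mathbf 1_{r>0}\chi(r)\le\mathbf 1_{r>0}+m\delta\,r\chi(r)$, and the second bound follows. \qed

\end{document}
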